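\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\crit}{crit}
\begin{document}
\title{Iterability and ordinal definability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the iterability of \(\HOD\) in models of determinacy.
We show that under \(\AD^+ + V = L(P(\R))\), the Unique and Cofinal Branch
Hypotheses for normal trees of nice extenders hold in \(\HOD\cap V_{\theta_0}\).
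The proof uses no fine structure and no smallness assumption.
It follows that if \(V = \text{Ultimate }L\), these hypotheses hold below the
least Woodin cardinal. We also show that every extender of \(\HOD\) below
\(\boldsymbol\delta^2_1\) is countably complete in \(V\), and that almost all
countable substructures of \(\HOD\) in this region are iterable in \(V\).
\end{abstract}

\section{Introduction}

The theory of canonical inner models rests on comparison and iterability.
Martin and Steel \cite{MS} isolated the second as a pair of hypotheses about
the universe of sets. The \emph{Cofinal Branch Hypothesis} says that an
iteration tree on \(V\) of limit length has a cofinal wellfounded branch.
The \emph{Unique Branch Hypothesis} says that it has at most one.
Some restriction on the trees is necessary. In this paper all trees are normal
and use \emph{nice} extenders, that is, short extenders whose length is
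inaccessible and equal to their strength. For these trees, both hypotheses are
open in ZFC.

Under determinacy, one expects \(\HOD\) to be a canonical inner model.
The first theorem to this effect is due to Steel \cite{SteelHOD}.

\begin{thm*}[Steel]
Assume \(\AD + V = L(\R)\). Then \(\HOD\cap V_\Theta\) is the universe of a premouse.
\end{thm*}

This analysis has been carried much further \cite{SteelBook}. In every case it
depends on capturing sets of reals by fine structural mice, and it is open
whether this is possible in an arbitrary model of \(\AD^+\).

In his paper on the \(\HOD\) dichotomy, Goldberg \cite{Goldberg} studies the
\(\HOD\) of a determinacy model as an example of a \(\HOD\) that is far from \(V\).
He discusses two conjectures that express its canonicity without reference to
fine structure. The first is Woodin's \emph{\(\HOD\)-ultrafilter conjecture},
that the countably complete ultrafilters of \(\HOD\cap V_\Theta\) are countably
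complete in \(V\). The second is that \(\HOD\) satisfies the Ultrapower Axiom,
an abstract form of comparison. Goldberg and Sargsyan \cite{GS} have since
proved from \(\AD^+\) that the Ultrapower Axiom holds in \(\HOD\), and indeed in
\(\HOD_s\) for all \(s\in \Theta^\omega\).

Here we turn from comparison to iterability. Let \(\theta_0\) be the supremum
of the lengths of the ordinal definable prewellorders of \(\R\). Thus
\(\theta_0 = \Theta\) when every set of reals is ordinal definable from a real.

\begin{thm*}[Theorem \ref{thm:main}]
Assume \(\AD^+ + V = L(P(\R))\). Then \(\HOD\cap V_{\theta_0}\) satisfies that
every iteration tree on the universe of limit length has exactly one cofinal
wellfounded branch.
\end{thm*}

As far as we know, this was previously available only where \(\HOD\) has been
analyzed fine structurally. Since the theorem applies to every model of
\(\AD^+ + V = L(P(\R))\), it has a consequence for Woodin's axiom
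\(V = \text{Ultimate }L\) \cite{Woodin}.

\begin{thm*}[Corollary \ref{cor:ultimate}]
Assume \(V = \textnormal{Ultimate }L\), and let \(\kappa\) be the least Woodin
cardinal. Then every iteration tree on \(V\) of limit length that belongs to
\(V_\kappa\) has exactly one cofinal wellfounded branch.
\end{thm*}

The main theorem is deduced from one about trees that need not belong to
\(\HOD\). Suppose \(\pi : P\to \HOD\cap V_\lambda\) is elementary. A branch
\(b\) of a tree on \(P\) is \emph{realizable} if \(\pi\) factors through the
branch embedding \(i_b\).

\begin{thm*}[Theorem \ref{thm:hulls}]
Assume \(\AD^+ + V = L(P(\R))\), and let \(\eta < \boldsymbol\delta^2_1\).
For unboundedly many \(\lambda < \boldsymbol\delta^2_1\) and almost all
countable \(\sigma\prec \HOD\cap V_\lambda\), the transitive collapse of
\(\sigma\) is iterable for countable trees below the collapse of \(\eta\),
by the strategy of choosing the unique realizable cofinal branch.
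\end{thm*}

Here ``almost all'' refers to the supercompactness measure on countable sets.
Along the way we prove a form of the \(\HOD\)-ultrafilter conjecture for
arbitrary extenders.

\begin{thm*}[Corollary \ref{cor:extenders}]
Assume \(\AD^+ + V = L(P(\R))\). Then every extender of \(\HOD\), long or
short, of rank less than \(\boldsymbol\delta^2_1\) is countably complete in \(V\).
\end{thm*}

The difficulty is that \(\HOD\) is not closed under countable sequences, so the
Martin--Steel existence theorem for branches does not apply to its countable
substructures in \(V\). Section \ref{section:hulls} attaches to each countable
substructure a canonical embedding into \(\HOD\) that depends only on its
isomorphism type. Section \ref{section:realization} shows that the canonical
embedding of the least substructure does not change when the substructure is
enlarged without adding reals. This lets us export realization theorems of ZFC
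from \(\HOD\) to \(V\). Section \ref{section:iterability} uses a genericity
iteration to prove that realizable branches are unique.

The coding in Section \ref{section:hulls} derives from the generic codes of
Kechris and Woodin \cite{KechrisWoodin}, and Section \ref{section:iterability}
uses ideas from Woodin's theory of \(\Gamma\)-Woodin cardinals. The proof in
\cite{GS} shows that two models attached to a pair of ultrapowers coincide.
Theorem \ref{thm:rigidity} below is an argument in the same spirit, and we
claim no novelty for the case of a single ultrafilter in
Corollary \ref{cor:extenders}.

These results do not decide the \(\HOD\) conjecture. They also leave open the
iterability of \(\HOD\) above \(\theta_0\) when \(\theta_0 < \Theta\).

\section{Countable substructures of HOD}\label{section:hulls}

\subsection{Preliminaries}

Except in Corollary \ref{cor:ultimate} and in the quoted theorems of ZFC, we
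assume \(\mathrm{ZF} + \AD^+ + V = L(P(\R))\). Recall that \(\AD^+\) includes
\(\mathrm{DC}_\R\) and \emph{ordinal determinacy}: if \(\lambda < \Theta\),
\(z : \lambda^\omega\to \R\) is continuous, and \(A\subseteq\R\), then the game
on \(\lambda\) with payoff \(z^{-1}[A]\) is determined.

We write \(\delta\) for \(\boldsymbol\delta^2_1\). All \(\Sigma_1\) formulas may
use \(\R\) as a parameter. Let \(W\) be the union of the transitive sets coded
by \(\boldsymbol\Delta^2_1\) sets of reals.

\begin{thm}[Woodin; see \cite{SteelTrang}]\label{thm:reflection}
The pointclass \(\Sigma^2_1\) has the scale property, and \(W\prec_{\Sigma_1} V\).\qed
\end{thm}

We use the following standard consequences.
\begin{itemize}
\item A set of reals is \(\Sigma_1\) if and only if it is \(\Sigma^2_1\).
Such a set is the projection of an \(\OD\) tree.
\item \(W\cap\mathrm{Ord} = \delta\), and each element of \(W\) is
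\(\Sigma_1\)-definable from a real. The model \(W\) is closed under
\(a\mapsto P_{\omega_1}(a)\), and by the Coding Lemma it contains every bounded
subset of \(\delta\).
\item (\emph{Basis.}) Every nonempty \(\Sigma^2_1(x)\) set of reals has an
\(\OD_x\) element.
\item (\emph{Boundedness.}) Suppose \(B\in W\) and \(\psi\) is \(\Sigma_1\) with
parameters in \(W\). If for each \(a\in B\) there is \(\beta<\delta\) with
\(\psi(a,\beta)\), then such ordinals can be found below a fixed \(\beta_0<\delta\).
\end{itemize}
Moreover \(\delta\) has the strong partition property \cite{KKMW}, so the
\(\omega\)-club filter witnesses that \(\delta\) is measurable in \(V\) and in \(\HOD\).

For \(\beta\leq\Theta\), let \(\Delta_\beta\) be the collection of sets of reals
of Wadge rank less than \(\beta\), and let
\(W_\beta = (L_\beta(\R,\Delta_\beta),\in,\Delta_\beta)\). By Wadge's lemma, the
map \(\beta\mapsto W_\beta\) is \(\Sigma_1\). Since \(V = L(P(\R))\),
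Theorem \ref{thm:reflection} yields two further facts. A \(\Sigma_1\) statement
about elements of \(W\) is true if and only if it holds in some \(W_\beta\) with
\(\beta<\delta\). If \(a,p\in W\) and \(a\) is \(\OD_p\), then \(a\) is definable
from \(p\) and ordinals in some \(W_\beta\) with \(\beta<\delta\).

Let
\[Z = \{(\beta,\psi,s) : \beta<\delta,\ s\in\beta^{<\omega},\text{ and }W_\beta\vDash\psi(s)\},\]
and for \(\gamma\leq\delta\), let \(\cH_\gamma = (L_\gamma[Z],\in,Z)\). The map
\(\gamma\mapsto\cH_\gamma\) is \(\Sigma_1\) on \(\delta\). Every bounded \(\OD\)
subset of \(\delta\) belongs to \(\cH_\delta\), so the universe of \(\cH_\delta\)
is \(V_\delta^\HOD\). In particular, \(\cH_\delta\) satisfies ZFC in the language
with \(Z\). Each element of \(\cH_\delta\) is \(\Sigma_1\)-definable from its
position in the canonical wellorder. Therefore \emph{the restriction to
\(\cH_\delta\) of any relation that is \(\Sigma_1\) in \(V\) is definable over
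\(\cH_\delta\).}

Fix a universal \(\Sigma^2_1\) set \(U\) and a \(\Sigma^2_1\) scale
\(\langle\varphi_n : n<\omega\rangle\) on \(U\) with regular norms. Each
\(\varphi_n\) is a \(\Sigma_1\) function, and \(\varphi_0\) maps \(U\) onto
\(\delta\). Let \(S\) be the tree of the scale, and let \(S_\alpha\) be the
subtree of nodes whose first ordinal coordinate is at most \(\alpha\). Then
\[p[S_\alpha] = \{u\in U : \varphi_0(u)\leq\alpha\}.\]
By boundedness, \(S_\alpha\in V_\delta^\HOD\) for \(\alpha<\delta\). Fix a
\(\Sigma_1\) definition of \(S\).

\begin{defn}
An ordinal \(\lambda<\delta\) is \emph{closed} if the following hold:
\begin{enumerate}
\item \(\lambda\) is inaccessible in \(\HOD\) and \(L_\lambda[Z] = V_\lambda^\HOD\).
\item For all \(\alpha<\lambda\), \(S_\alpha\in V_\lambda\), and each node of
\(S_\alpha\) satisfies the definition of \(S\) in some \(W_\beta\) with \(\beta<\lambda\).
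\end{enumerate}
\end{defn}

Since \(\delta\) is Mahlo in \(\HOD\), the closed ordinals are unbounded in
\(\delta\). They form a definable class of \(\cH_\delta\). A single formula
defines \(S\cap\cH_\lambda\) over \(\cH_\lambda\) whenever \(\lambda\) is closed
or equal to \(\delta\).

\subsection{Canonical embeddings}

Suppose \(\lambda\) is closed or equal to \(\delta\), and \(\tau\prec\cH_\lambda\)
is countable. For an ordinal \(\alpha\in\tau\), set
\[k_\tau(\alpha) = \sup\{\varphi_0(u) : u\in p[S_\alpha\cap\tau]\}.\]
Then \(k_\tau(\alpha)\leq\alpha\), and \(k_\tau(\alpha)\leq k_{\tau'}(\alpha)\)
whenever \(\tau\subseteq\tau'\). The ordinal \(k_\tau(\alpha)\) depends only on
the isomorphism type of \((\tau,\alpha)\). It is unchanged if \(\tau\) is
replaced by \(\tau\cap\cH_{\lambda'}\) for a closed \(\lambda'\in\tau\) above \(\alpha\).

We say \(\tau\) is \emph{honest} if for each ordinal \(\alpha\in\tau\), there is
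\(u\in U\) such that \(\varphi_0(u) = \alpha\) and \(\varphi_n(u)\in\tau\) for
all \(n\). In this case \(k_{\tau'}(\alpha) = \alpha\) for all \(\alpha\in\tau\)
and all \(\tau'\supseteq\tau\).

For closed \(\lambda\), let \(\mu_\lambda\) consist of all
\(A\subseteq P_{\omega_1}(\cH_\lambda)\) such that for some
\(F : \cH_\lambda^{<\omega}\to\cH_\lambda\), every honest \(F\)-closed
\(\sigma\prec\cH_\lambda\) belongs to \(A\). The supercompactness of \(\omega_1\)
in this region is well known \cite{HarringtonKechris}. We include a proof for
the reader's convenience.

\begin{lma}\label{lma:measure}
\(\mu_\lambda\) is an ordinal definable, countably complete, normal fine ultrafilter.
\end{lma}
\begin{proof}
By \(\mathrm{DC}_\R\), every countable subset of \(\cH_\lambda\) is contained in
an honest set closed under any given \(F\). So \(\mu_\lambda\) is a proper fine
filter, and it is clearly \(\OD\).

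Identify \(\cH_\lambda\) with \(\lambda\) using its canonical wellorder. For
\(f\in\cH_\lambda^\omega\), let \(z(f)\) be the theory of
\((\cH_\lambda,f(0),f(1),\dots)\). The map \(z\) is continuous. It is injective
on the set \(I\) of sequences with honest range, since \(k_\sigma\) is the
identity for honest \(\sigma\). By ordinal determinacy, every subset of \(I\) is
therefore the intersection of \(I\) with a determined payoff set.

If a countable set is closed under a strategy, it is the range of a play by
that strategy, since the opponent may enumerate it. Considering the payoff
\(\ran(f)\in A\) shows that \(A\) or its complement is in \(\mu_\lambda\).

Now suppose \(c(\sigma)\in\sigma\) for all honest \(\sigma\), and consider the
payoff \(f(0) = c(\ran(f))\). Player II has no winning strategy: given an honest
\(\sigma\) closed under the strategy, Player I can play \(c(\sigma)\) and then
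enumerate \(\sigma\). So Player I has a winning strategy, and \(c\) is almost
everywhere equal to its first move. This proves normality. Countable
completeness follows because every honest set contains \(\omega\).
\end{proof}

If \(\lambda<\lambda'\) are closed, \(\mu_{\lambda'}\) projects to
\(\mu_\lambda\). The phrase ``almost all'' refers to these measures.

\begin{defn}
A countable \(\tau\prec\cH_\lambda\) is \emph{good} if for some \(\gamma<\delta\),
the map \(k_\tau\) extends to a cofinal \(\Delta_0\)-elementary embedding from
\(\tau\) to \(\cH_\gamma\), and \(\R\cap\cH_\gamma\subseteq\tau\).
\end{defn}

Here an embedding is \emph{cofinal} if every element of its target belongs to an
element of its range. The extension is unique because it respects the canonical
wellorder, and we denote it by \(k_\tau\) as well.

An honest \(\sigma\) containing the countable set \(\R\cap\HOD\) is good, with
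\(k_\sigma\) the inclusion. So almost all \(\sigma\) are good. Moreover,
goodness is a \(\Sigma_1\) property of the isomorphism type of \(\tau\). One says
that the structure's version of \(S\) projects into \(U\), computes \(k_\tau\)
using \(\varphi_0\), and checks the remaining conditions in \(\cH_\gamma\).

\subsection{Ordinal definable clubs}

The function witnessing that a set belongs to \(\mu_\lambda\) usually cannot be
taken in \(\HOD\). For \(\Sigma_1\) properties of the isomorphism type, it can.

\begin{lma}\label{lma:club}
Suppose \(\lambda\) is closed, \(p\in\cH_\lambda\), and \(Q\) is an isomorphism
invariant \(\Sigma_1\) property of countable structures. If \((\sigma,p)\) has
\(Q\) for almost all \(\sigma\), there is a function
\(F : \cH_\lambda^{<\omega}\to\cH_\lambda\) in \(\HOD\) such that for every
countable \(F\)-closed \(\tau\) in \(V\), \(p\in\tau\prec\cH_\lambda\) and
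\((\tau,p)\) has \(Q\).
\end{lma}
\begin{proof}
Let \(T\) be an \(\OD\) tree projecting to the set of reals that code structures
with \(Q\). Suppose \((\sigma,p)\) has \(Q\). Since \(P(\sigma)\cap\HOD_\sigma\)
is countable, there are \(\HOD_\sigma\)-generic enumerations of \(\sigma\)
extending any condition in \(\Col(\omega,\sigma)\). By absoluteness,
\(\HOD_\sigma\) satisfies that \(\Col(\omega,\sigma)\) forces the generic code of
\((\sigma,p)\) into \(p[T]\).

Form the ultraproduct \(\prod_\sigma\HOD_\sigma/\mu_\lambda\) using only \(\OD\)
functions. \L o\'s's theorem holds because the models \(\HOD_\sigma\) have
uniformly definable wellorders. The ultraproduct is wellfounded because
\(\mu_\lambda\) is countably complete and the \(\OD\) functions are wellordered.
Its transitive collapse \(N\) consists of \(\OD\) sets, so \(N\subseteq\HOD\).

Let \(j\) be the map on \(\HOD\) given by constant functions. By normality, the
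identity function represents \(j[\cH_\lambda]\), and the structure on this set is
isomorphic in \(N\) to \(\cH_\lambda\). Thus \(N\), and hence \(\HOD\), satisfies
that \(\Col(\omega,\cH_\lambda)\) forces the generic code of \((\cH_\lambda,p)\)
into \(p[j(T)]\). By countable completeness, \(p[j(T)] = p[T]\) in \(V\).

Take \(\xi\) such that \(V_\xi^\HOD\) contains these objects and is sufficiently
elementary in \(\HOD\). Using Skolem functions, choose \(F\in\HOD\) so that every
countable \(F\)-closed \(\tau\) has the form \(Y\cap\cH_\lambda\) for a countable
\(Y\prec V_\xi^\HOD\) containing \(\cH_\lambda\), \(p\), and \(j(T)\).
A \(Y\)-generic enumeration of \(\tau\) yields a code of \((\tau,p)\) in
\(p[j(T)\cap Y]\subseteq p[T]\).
\end{proof}

\begin{cor}\label{cor:good}
Suppose \(X\prec\cH_\delta\) is countable.
\begin{enumerate}
\item \(X\) is good, and so is \(X\cap\cH_\lambda\) for each closed \(\lambda\in X\).
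\item Suppose \(Q\) is an isomorphism invariant \(\Sigma_1\) property that holds
\(\mu_\lambda\)-almost everywhere for some closed \(\lambda\). Then
\(X\cap\cH_\lambda\) has \(Q\) for some closed \(\lambda\in X\).
\end{enumerate}
\end{cor}
\begin{proof}
The assertion that all countable \(F\)-closed subsets of \(\cH_\lambda\) have
\(Q\) is \(\Sigma_1\) in \(F\) and \(\lambda\), so it is expressible in
\(\cH_\delta\). By Lemma \ref{lma:club} and elementarity, \(X\) contains such a
pair \((\lambda,F)\), and then \(X\cap\cH_\lambda\) is \(F\)-closed. This proves (2).

The same argument shows that \(X\cap\cH_\lambda\) is good for every closed
\(\lambda\in X\). The resulting embeddings cohere, and their union witnesses
that \(X\) is good.
\end{proof}

\section{Realizing embeddings}\label{section:realization}

\subsection{The rigidity of the canonical embedding}

Let \(X_0\) be the set of elements of \(\cH_\delta\) that are definable in
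\(\cH_\delta\) without parameters. Then \(X_0\prec\cH_\delta\), and \(X_0\)
belongs to \(\HOD\) and is countable there.

\begin{thm}\label{thm:rigidity}
If \(X\prec\cH_\delta\) is countable and \(X\cap\R = X_0\cap\R\), then
\(k_X\restriction X_0 = k_{X_0}\).
\end{thm}
\begin{proof}
By Corollary \ref{cor:good}, we have cofinal \(\Delta_0\)-elementary embeddings
\[k_{X_0} : X_0\to\cH_{\gamma_0}\quad\text{and}\quad k_X : X\to\cH_\gamma.\]
By a theorem of Gaifman \cite{Gaifman}, a cofinal \(\Delta_0\)-elementary
embedding of a model of ZF is fully elementary. So both maps are elementary.
Since \(X_0\subseteq X\), we have \(\gamma_0\leq\gamma\).

Assume towards a contradiction that \(\gamma_0<\gamma\). Then \(\cH_{\gamma_0}\)
is an element of \(\cH_\gamma\), which satisfies ZFC. So \(\cH_\gamma\) contains
a real \(x\) that is not definable in \(\cH_{\gamma_0}\). Since \(X\) is good,
\(x\in X\), and hence \(x\in X_0\). Thus \(x\) is definable in \(X_0\). But
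\(k_{X_0}\) is elementary and fixes \(x\), so \(x\) is definable in
\(\cH_{\gamma_0}\), a contradiction.

Therefore \(k_{X_0}\) and \(k_X\restriction X_0\) are elementary embeddings of a
pointwise definable structure into the same structure, so they are equal.
\end{proof}

\subsection{Exporting realization theorems from HOD}

For countable \(\tau\prec\cH_\lambda\), let \(\pi_\tau : P_\tau\to\cH_\lambda\)
be the inverse of the transitive collapse.

Suppose \(i : P_\tau\to P'\) is a cofinal elementary embedding and
\(e : P_\tau\to\cH_\delta\) is \(\Delta_0\)-elementary. We say \(i\) is
\emph{realizable over \(e\)} if there is a \(\Delta_0\)-elementary
\(e' : P'\to\cH_\delta\) with \(e'\circ i = e\). We say \(i\) is
\emph{realizable} if it is realizable over \(\pi_\tau\). In that case \(e'\) is a
fully elementary embedding into \(\cH_\lambda\). Indeed, if \(y\in i(a)\), then
\(P'\vDash\psi(y)\) just in case \(y\in i(\{x\in a : \psi(x)\})\), and \(e'\)
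preserves this.

\begin{defn}
A \emph{task} is a \(\Delta_1^{\mathrm{ZF}}\) relation \(\Phi(P,t,i)\) on
hereditarily countable sets which implies that \(i\) is a cofinal elementary
embedding from \(P\) to a transitive model with the same reals.
A countable \(\tau\prec\cH_\lambda\) \emph{solves} \(\Phi\) if for every
\(t\in\HC\), there is a realizable \(i\) such that \(\Phi(P_\tau,t,i)\).
\end{defn}

\begin{thm}\label{thm:export}
Suppose \(\Phi\) is a task, and for each closed \(\lambda\in X_0\), \(\HOD\)
satisfies that \(X_0\cap\cH_\lambda\) solves \(\Phi\). Then for every closed
\(\lambda\), almost all \(\sigma\prec\cH_\lambda\) solve \(\Phi\) in \(V\).
\end{thm}
\begin{proof}
For good \(\tau\), call \(t\in\HC\) an \emph{obstruction} for \(\tau\) if no
\(i\) with \(\Phi(P_\tau,t,i)\) is realizable over \(k_\tau\circ\pi_\tau\).
This is a \(\Sigma_1\) property of \(P_\tau\) and \(t\). The reason is that the
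embedding \(k_\tau\circ\pi_\tau : P_\tau\to\cH_\gamma\) is \(\Sigma_1\)-definable
from \(P_\tau\), and any realization over it has its range in \(\cH_\gamma\).
Given a surjection from \(\R\) onto \(\cH_\gamma\), the remaining quantifiers
range over reals.

Assume the theorem fails. For almost all \(\sigma\), \(k_\sigma\) is the
inclusion. So for some closed \(\lambda\), almost all \(\sigma\prec\cH_\lambda\)
are good and have an obstruction. By Corollary \ref{cor:good}, there is a closed
\(\lambda\in X_0\) such that \(\tau = X_0\cap\cH_\lambda\) has an obstruction.
The structure \(P_\tau\) is coded by a real in \(\HOD\). By the basis theorem,
\(\tau\) has an obstruction \(t\in\HC^\HOD\).

By hypothesis, there are \(i : P_\tau\to P'\) and \(\pi' : P'\to\cH_\lambda\)
such that \(\Phi(P_\tau,t,i)\) holds and \(\pi'\circ i = \pi_\tau\). Let
\[X = \{f(y) : f\in X_0\text{ is a function and }y\in\ran(\pi')\cap\operatorname{dom}(f)\}.\]
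The range of \(\pi'\) is closed under pairing, and each of its elements belongs
to an element of \(\tau\). It follows from the Tarski--Vaught test that
\(X_0\cup\ran(\pi')\subseteq X\prec\cH_\delta\).

Suppose \(f(y)\in X\) is a real, and take \(a\in\tau\) with \(y\in a\). We may
assume \(f : a\to\R\). Then \(f\in\tau\), so \(f(y)\in\ran(\pi')\). Since \(P'\)
and \(P_\tau\) have the same reals, \(f(y)\in X_0\). Thus Theorem
\ref{thm:rigidity} applies to \(X\), and
\[(k_X\circ\pi')\circ i = k_X\circ\pi_\tau = k_\tau\circ\pi_\tau.\]
This contradicts that \(t\) is an obstruction.
\end{proof}

\subsection{Extenders and iteration trees}

By an \emph{extender} of a model of ZFC, we mean a set-sized extender, long or
short, whose ultrapower the model believes to be wellfounded.

\begin{cor}\label{cor:extenders}
Suppose \(\lambda\) is closed. For almost all \(\sigma\prec\cH_\lambda\), the
ultrapower embedding of \(P_\sigma\) by any extender of \(P_\sigma\) is realizable.

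Consequently, every extender \(E\) of \(V_\delta^\HOD\) is countably complete in
\(V\). That is, for any sequence \(\langle(a_n,A_n) : n<\omega\rangle\) in \(V\)
with \(A_n\in E_{a_n}\), there is an order preserving map \(h\) from
\(\bigcup_n a_n\) to the ordinals such that \(h[a_n]\in A_n\) for all \(n\).
\end{cor}
\begin{proof}
Let \(\Phi(P,t,i)\) say that \(i\) is the ultrapower embedding by \(t\) if \(t\)
is an extender of \(P\), and the identity otherwise. In ZFC, an extender with a
wellfounded ultrapower is countably complete, so its ultrapowers of countable
elementary substructures are realizable. Theorem \ref{thm:export} now gives the
first statement.

For the second, choose such a \(\sigma\) containing \(E\) and each \(a_n\) and
\(A_n\). Let \(\pi'\) realize the ultrapower by \(\pi_\sigma^{-1}(E)\), and set
\(h(\alpha) = \pi'(\pi_\sigma^{-1}(\alpha))\).
\end{proof}

We now fix our conventions on trees. An extender \(E\) with critical point
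\(\kappa\) and length \(\nu\) is \emph{nice} if \(\kappa<\nu\leq i_E(\kappa)\),
\(\nu\) is inaccessible, and \(V_\nu\subseteq\mathrm{Ult}(V,E)\).

An \emph{iteration tree} \(\cT\) has models \(M_\alpha\), embeddings
\(i_{\alpha\beta}\), and extenders \(E_\alpha\) that are nice in \(M_\alpha\).
The lengths \(\lh(E_\alpha)\) are strictly increasing, and \(E_\alpha\) is
applied to \(M_\beta\) for the least \(\beta\) with
\(\crit(E_\alpha)<\lh(E_\beta)\). A \emph{putative} tree may have an illfounded
last model. The tree is \emph{based on \(\eta\)} if
\(E_\alpha\in i_{0\alpha}(V_\eta^{M_0})\) for all \(\alpha\). If \(\cT\) has
limit length, let
\[\delta(\cT) = \sup_\alpha\lh(E_\alpha)\quad\text{and}\quad
M(\cT) = \bigcup_\alpha V^{M_\alpha}_{\lh(E_\alpha)}.\]
A \emph{maximal branch} of \(\cT\) is either a cofinal branch, when \(\cT\) has
limit length, or a cofinal branch of some \(\cT\restriction\alpha\), for a limit
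\(\alpha<\lh(\cT)\), other than the one \(\cT\) chose. A branch or model is
realizable if the corresponding embedding of \(M_0\) is.

\begin{thm}[Martin--Steel {\cite[Theorem 3.12]{MS}}; ZFC]\label{thm:ms}
Suppose \(\lambda<\lambda'\) are inaccessible, \(P\) is countable and transitive,
and \(\pi : P\to V_{\lambda'}\) is elementary with \(\pi(\bar\lambda) = \lambda\).
Then every countable putative tree on \(P\) based on \(\bar\lambda\) has a last
model or a maximal branch whose model embeds elementarily into \(V_{\lambda'}\),
commuting with \(\pi\).\qed
\end{thm}

\begin{cor}\label{cor:trees}
Suppose \(\lambda\) is closed. For almost all \(\sigma\prec\cH_\lambda\), every
countable putative tree on \(P_\sigma\) in \(V\) has a realizable last model or
a realizable maximal branch.
\end{cor}
\begin{proof}
If \(t\) is a putative tree on \(P\), let \(\Phi(P,t,i)\) say that \(i\) is the
embedding to a wellfounded last model or along a wellfounded maximal branch of
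\(t\). Otherwise let it say that \(i\) is the identity. These embeddings are
cofinal and add no reals.

Given a closed \(\lambda\in X_0\), take a closed \(\lambda'\in X_0\) above
\(\lambda\) and apply Theorem \ref{thm:ms} in \(\HOD\) to
\(X_0\cap\cH_{\lambda'}\). Restricting the realization shows that
\(X_0\cap\cH_\lambda\) solves \(\Phi\) in \(\HOD\). Now apply Theorem \ref{thm:export}.
\end{proof}

\section{Iterability}\label{section:iterability}

\subsection{Definably Woodin cardinals}

A \emph{segment} is a set \(N = V_\eta^M\), where \(M\) is a countable transitive
model of ZFC and \(\eta\in M\). For \(A\subseteq N\), an ordinal \(\kappa\) is
\emph{\(A\)-reflecting in \(N\)} if \(A\cap V_\kappa\in N\) and for every
\(\alpha<\eta\), there is a nice extender \(E\in N\) with critical point
\(\kappa\) and length \(\nu>\alpha\) such that
\[i_E(A\cap V_\kappa)\cap V_\nu = A\cap V_\nu.\]
This can only happen when \(\eta\) is a limit ordinal, and it depends only on
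\(N\), not on \(M\).

\begin{thm}[Martin--Steel \cite{MS}; see also {\cite[Theorem 6.10]{SteelOutline}}]\label{thm:zipper}
If \(b\) and \(c\) are distinct cofinal wellfounded branches of a tree \(\cT\),
then for every \(A\subseteq M(\cT)\) in \(M_b\cap M_c\), some \(\kappa\) is
\(A\)-reflecting in \(M(\cT)\).\qed
\end{thm}

The witnessing extenders can be taken to be nice because \(M(\cT)\) has
unboundedly many inaccessible cardinals.

If \(a\) is a segment or a real and \(\beta<\delta\), let \(C_\beta(a)\) be the
collection of subsets of \(a\cup\omega\) that are definable in some \(W_\alpha\),
\(\alpha\leq\beta\), from ordinals, \(a\), and elements of \(a\). Then
\(C(a) = \bigcup_{\beta<\delta}C_\beta(a)\) is the collection of subsets of
\(a\cup\omega\) that are ordinal definable from \(a\) and finitely many of its elements.

\begin{defn}
A segment \(N\) is \emph{\(\beta\)-small} if for some \(A\in C_\beta(N)\), no
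ordinal is \(A\)-reflecting in \(N\). It is \emph{small} if it is
\(\beta\)-small for some \(\beta<\delta\). An ordinal \(\eta<\delta\) is
\emph{small} if the transitive collapse of \(\sigma\cap V_\eta^\HOD\) is small
for almost all \(\sigma\).
\end{defn}

We will show that every \(\eta<\delta\) is small. The proof uses the axioms of
Woodin's extender algebra (see \cite[Section 7]{SteelOutline}). Consider
infinitary propositional formulas describing a real \(x\subseteq\omega\). We say
\(x\) is \emph{generic} for a segment \(N\) of limit height if the following holds.
\begin{quote}
Suppose \(E\in N\) is nice with critical point \(\kappa\) and length \(\nu\), and
\(\Psi\in N\) is a set of formulas with \(\Psi\subseteq V_\kappa\). If \(x\)
satisfies a formula in \(i_E(\Psi)\cap V_\nu\), then \(x\) satisfies a formula in \(\Psi\).
\end{quote}
The next lemma is a form of Woodin's chain condition argument.

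\begin{lma}\label{lma:capture}
If the segment \(N\) is not small and \(x\) is generic for \(N\), then
\(C(x)\subseteq L(N,x)\).
\end{lma}
\begin{proof}
Let \(G\) be the set of reals generic for \(N\). Say a formula \emph{represents}
a set of reals \(B\) if the elements of \(G\) that satisfy it are exactly those in \(B\).

We claim that every set with an \(\OD\) \(\infty\)-Borel code is represented by
a formula in \(N\). The proof is by induction on the code, and only a union
\(\bigcup_\xi B_\xi\) needs attention. The set \(A\) of formulas in \(N\)
representing some \(B_\xi\) belongs to \(C(N)\). Let \(\kappa\) be
\(A\)-reflecting. By the definition of genericity, any element of \(G\) that
satisfies a formula in \(A\) satisfies one in \(A\cap V_\kappa\). So a
disjunction of the formulas in \(A\cap V_\kappa\) represents the union.

Now suppose \(w\in C(x)\). Let \(T\) be an \(\OD\) tree projecting to the
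\(\Sigma^2_1\) relation \(w'\in C(x')\). Since \(C(x)\) is countable, the
Mansfield--Solovay theorem gives \(w\in L[T,x]\). So there is an \(\OD\) sequence
of \(\infty\)-Borel codes for sets \(B_n\) such that \(w = \{n : x\in B_n\}\).

Let \(A\) be the set of pairs \((n,\psi)\in N\) such that \(\psi\) represents
\(B_n\), and let \(\kappa\) be \(A\)-reflecting. By the claim and the
elementarity of the witnessing embeddings, every \(n\) occurs as a first
coordinate in \(A\cap V_\kappa\). Thus \(w\) can be computed from \(x\) and
\(A\cap V_\kappa\in N\).
\end{proof}

For sets \(\sigma\) and \(Y\), let
\[\sigma[Y] = \{f(s) : f\in\sigma\text{ is a function and }s\in Y^{<\omega}\cap\operatorname{dom}(f)\}.\]
If \(\lambda\) is closed, \(F\in\HOD\), \(\eta\in\sigma\prec(\cH_\lambda,F)\), and
\(Y\subseteq V_\eta^\HOD\), then
\(\sigma\subseteq\sigma[Y]\prec(\cH_\lambda,F)\).

Let \(\bar\eta = \pi_\sigma^{-1}(\eta)\), and suppose \(i : P_\sigma\to M\) comes
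from a model or branch of a tree based on \(\bar\eta\). Then \(M\) is generated
over \(\ran(i)\) by elements of \(i(V_{\bar\eta}^{P_\sigma})\). So the range of
any realization of \(i\) has the form \(\sigma[Y]\) for a countable
\(Y\subseteq V_\eta^\HOD\).

\begin{lma}\label{lma:full}
Suppose \(\eta<\delta\) and every ordinal less than \(\eta\) is small. Then for
all sufficiently large \(\beta<\delta\), all closed \(\lambda>\beta\), and almost
all \(\sigma\prec\cH_\lambda\), the following holds. Let
\(Y\subseteq V_\eta^\HOD\) be countable, let \(M\) be the transitive collapse of
\(\sigma[Y]\), and let \(\eta'\) be the collapse of \(\eta\). Then:
\begin{enumerate}
\item \(V_\nu^M\) is \(\beta\)-small for all \(\nu<\eta'\).
\item \(C_\beta(V_\nu^M)\subseteq M\) for all \(\nu\leq\eta'\).
\item If \(\eta\) is not small, then \(C_\beta(x)\subseteq L(V_{\eta'}^M,x)\) for
all \(x\) generic for \(V_{\eta'}^M\).
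\end{enumerate}
\end{lma}
\begin{proof}
We first treat the case \(Y = \emptyset\).

By normality, for almost all \(\sigma\), the collapse of
\(\sigma\cap V_\nu^\HOD\) is small for every \(\nu\in\sigma\cap\eta\). Apply
Lemma \ref{lma:club} to this property at the first closed ordinal above
\(\eta\). The countable sets closed under the resulting function form an element
of \(W\). By boundedness, a single \(\beta_0\) witnesses smallness for all of
them. Thus (1) holds almost everywhere for each \(\beta\geq\beta_0\).

Suppose (2) fails almost everywhere. By normality, there are a fixed
\(\nu\leq\eta\) and a fixed finite sequence of parameters whose collapses give a
counterexample for almost all \(\sigma\). Taking the least counterexample
definable from these parameters yields an \(\OD\) function
\(\sigma\mapsto A_\sigma\notin P_\sigma\). Let
\[A = \{a\in V_\nu^\HOD\cup\omega : \pi_\sigma^{-1}(a)\in A_\sigma\text{ for almost all }\sigma\}.\]
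Then \(A\in\HOD\). By normality, \(A_\sigma = \pi_\sigma^{-1}(A)\) for almost all
\(\sigma\), a contradiction.

Finally, (3) holds almost everywhere by Lemma \ref{lma:capture}.

Now we consider arbitrary \(Y\). Fix \(\beta\geq\max(\beta_0,\eta)\) and a closed
\(\lambda>\beta\). Let \(Q\) be the following property of \((\tau,\eta,\beta)\):
\(\tau\) is good, and (1)--(3) hold for \(M = P_\tau\) with \(k_\tau(\beta)\) in
place of \(\beta\). (Clause (3) is omitted when \(\eta\) is small.) This property
is isomorphism invariant and \(\Sigma_1\), and we have shown that it holds almost
everywhere. Let \(F\) be given by Lemma \ref{lma:club}.

Almost every \(\sigma\) is an honest elementary substructure of
\((\cH_\lambda,F)\) containing \(\eta\) and \(\beta\). For such \(\sigma\), each
\(\tau = \sigma[Y]\) is \(F\)-closed and so has \(Q\). Since \(\tau\) contains the
honest set \(\sigma\), \(k_\tau(\beta) = \beta\).
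\end{proof}

\begin{lma}\label{lma:branches}
Suppose \(\eta,\beta,\lambda,\sigma\) are as in Lemma \ref{lma:full}, and
\(\sigma\) satisfies the conclusion of Corollary \ref{cor:trees}. Let \(\cT\) be
a countable putative tree on \(P_\sigma\) based on
\(\bar\eta = \pi_\sigma^{-1}(\eta)\).
\begin{enumerate}
\item If \(\cT\) has limit length and \(M(\cT)\) is \(\beta\)-small, then \(\cT\)
has at most one realizable cofinal branch.
\item If \(b\) is a realizable cofinal branch of \(\cT\) and \(M(\cT)\) is not
\(\beta\)-small, then \(\delta(\cT) = i_b(\bar\eta)\).
\item Suppose that for each limit \(\alpha<\lh(\cT)\), \(M(\cT\restriction\alpha)\)
is \(\beta\)-small and \(M_\alpha\) is realizable. Then \(\cT\) has a realizable
last model or a realizable cofinal branch.
\end{enumerate}
\end{lma}
\begin{proof}
If \(b\) is a realizable cofinal branch, then Lemma \ref{lma:full} applies to
\(M_b\). Moreover \(M(\cT) = V_{\delta(\cT)}^{M_b}\) and
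\(\delta(\cT)\leq i_b(\bar\eta)\). So (2) follows from Lemma \ref{lma:full}(1).
By Lemma \ref{lma:full}(2), \(C_\beta(M(\cT))\subseteq M_b\), so (1) follows from
Theorem \ref{thm:zipper}. Under the hypothesis of (3), item (1) shows that any
realizable maximal branch is cofinal. So (3) follows from Corollary \ref{cor:trees}.
\end{proof}

\begin{thm}\label{thm:small}
Every ordinal less than \(\delta\) is small.
\end{thm}
\begin{proof}
Assume towards a contradiction that \(\eta<\delta\) is the least ordinal that is
not small. Note that \(\eta\) is a limit ordinal.

Fix a surjection in \(W\) from \(\R\) onto \(V_{\eta+\omega}^\HOD\). Using it,
each real \(y\) codes a countable set \(\sigma_y\subseteq V_{\eta+\omega}^\HOD\).
Let \(R(y,x,w)\) hold if there is a countable \(Y\subseteq V_\eta^\HOD\) such that:
\begin{itemize}
\item the transitive collapse \(N\) of \(\sigma_y[Y]\cap V_\eta^\HOD\) is a
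segment of limit height,
\item \(x\) is generic for \(N\), and
\item \(w\) is a real not in \(L(N,x)\).
\end{itemize}
The relation \(R\) and its domain \(D = \{(y,x) : \exists w\,R(y,x,w)\}\) are
projective in a \(\boldsymbol\Delta^2_1\) set. So both are \(\Delta^2_1(y_0)\)
for some real \(y_0\). By the basis theorem and boundedness, all sufficiently
large \(\beta<\delta\) have the following property:
\begin{equation}\label{eq:basis}
\text{if }(y,x)\in D\text{ and }y,y_0\leq_T x,\text{ then }R(y,x,w)\text{ for some }w\in C_\beta(x).
\end{equation}
Choose such a \(\beta\), and then \(\lambda\) and \(\sigma\), so that Lemmas
\ref{lma:full} and \ref{lma:branches} apply. Let \(y\) code
\(\sigma\cap V_{\eta+\omega}^\HOD\), and let \(x = y\oplus y_0\). For all
\(Y\subseteq V_\eta^\HOD\),
\[\sigma_y[Y]\cap V_\eta^\HOD = \sigma[Y]\cap V_\eta^\HOD.\]
By Lemma \ref{lma:full}(3), no \(w\in C_\beta(x)\) satisfies \(R(y,x,w)\).
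So \eqref{eq:basis} implies \((y,x)\notin D\).

To reach a contradiction, it now suffices to find a realizable
\(i : P_\sigma\to M\), arising from a tree based on
\(\bar\eta = \pi_\sigma^{-1}(\eta)\), such that \(x\) is generic for
\(V^M_{i(\bar\eta)}\). Indeed, \(L(V^M_{i(\bar\eta)},x)\) has only countably many
reals, so this puts \((y,x)\) in \(D\).

We run Woodin's genericity iteration for \(x\) on \(P_\sigma\) below \(\bar\eta\).
Given \(M_\alpha\), stop if \(x\) is generic for
\(i_{0\alpha}(V_{\bar\eta}^{P_\sigma})\). Otherwise let \(E_\alpha\) be an
extender witnessing that it is not. Choose \(E_\alpha\) of least length, then
Mitchell minimal, then least in the canonical wellorder. This ensures that the
lengths strictly increase.

At a countable limit stage \(\alpha\), take a realizable cofinal branch \(b\).
If \(M(\cT\restriction\alpha)\) is \(\beta\)-small, then \(b\) is unique and we
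continue. If not, we stop. By Lemma \ref{lma:branches}(3), the required branches
exist and all the models are realizable.

Suppose we stop at a limit stage \(\alpha\) because \(M(\cT\restriction\alpha)\)
is not \(\beta\)-small. By Lemma \ref{lma:branches}(2),
\(M(\cT\restriction\alpha) = V^{M_b}_{i_b(\bar\eta)}\). Each extender of this
segment lies in \(V^{M_\xi}_{\lh(E_\xi)}\) for some \(\xi<\alpha\), so by the
minimality of \(\lh(E_\xi)\), it does not witness a failure of genericity. Thus
however the iteration stops, we obtain the desired embedding.

It remains to recall why the iteration stops at a countable stage. Otherwise,
since \(\omega_1\) is measurable, the tree of length \(\omega_1\) has a cofinal
branch \(c\). Work in an inner model of ZFC containing \(x\), the tree, and
\(c\), and take an elementary substructure meeting \(\omega_1^V\) in an ordinal
\(\alpha<\omega_1^V\). Then \(\alpha\in c\), and the inverse of the collapse
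agrees on \(M_\alpha\) with \(i_{\alpha c}\).

Let \(E\) be the extender applied to \(M_\alpha\) along \(c\), and let \(\Psi\)
and \(\psi\in i_E(\Psi)\cap V_{\lh(E)}\) witness its failure. The later
embeddings along \(c\) have critical point at least \(\lh(E)\), so
\(\psi\in i_{\alpha c}(\Psi)\). Since \(x\) satisfies \(\psi\), elementarity
implies that \(x\) satisfies a formula in \(\Psi\), contrary to the choice of \(\Psi\).
\end{proof}

\subsection{The branch hypotheses}

\begin{thm}\label{thm:hulls}
Suppose \(\eta<\delta\). For all sufficiently large closed \(\lambda\) and almost
all \(\sigma\prec\cH_\lambda\), the following hold of every countable putative
tree \(\cT\) on \(P_\sigma\) based on \(\pi_\sigma^{-1}(\eta)\).
\begin{enumerate}
\item If \(\cT\) has limit length, it has at most one realizable cofinal branch.
\item If \(\cT\) chooses a realizable branch at every limit stage, then \(\cT\)
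has a realizable last model or a realizable cofinal branch.
\end{enumerate}
Thus choosing the unique realizable cofinal branch is an \(\omega_1\)-iteration
strategy for these trees.
\end{thm}
\begin{proof}
By Theorem \ref{thm:small}, we may apply Lemmas \ref{lma:full} and
\ref{lma:branches} to \(\eta+1\). If \(b\) is a realizable cofinal branch of a
tree \(\cT\) based on \(\bar\eta = \pi_\sigma^{-1}(\eta)\), then
\(\delta(\cT)<i_b(\bar\eta+1)\), so \(M(\cT)\) is \(\beta\)-small. Both
statements now follow from Lemma \ref{lma:branches}.
\end{proof}

To pass from \(\delta\) to \(\theta_0\), we use the following theorem of Woodin.
Proofs are given in \cite{KoellnerWoodin}. The second statement is presented
there in \(L(\R)\), with Solovay's reflection theorem in the role of
Theorem \ref{thm:reflection}.

\begin{thm}[Woodin]\label{thm:strong}
In \(\HOD\), \(\theta_0\) is a Woodin cardinal, and \(\delta\) is
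\(\lambda\)-strong for all \(\lambda<\theta_0\).\qed
\end{thm}

Recall that in ZFC, if \(\lambda\) is inaccessible and \(\cT\in V_\lambda\), then
a branch of \(\cT\) is wellfounded on \(V\) if and only if it is wellfounded on
\(V_\lambda\).

\begin{thm}\label{thm:main}
In \(V_{\theta_0}^\HOD\), every iteration tree on the universe of limit length
has exactly one cofinal wellfounded branch.
\end{thm}
\begin{proof}
Suppose first that \(\cT\in V_\eta^\HOD\) for some \(\eta<\delta\). Fix a closed
\(\lambda\) as in Theorem \ref{thm:hulls}. For almost all
\(\sigma\prec\cH_\lambda\), \(\cT_\sigma = \pi_\sigma^{-1}(\cT)\) is a countable
tree on \(P_\sigma\) based on \(\pi_\sigma^{-1}(\eta)\). Each of its models is the
ultrapower of \(P_\sigma\) by an extender of \(P_\sigma\), and so is realizable
by Corollary \ref{cor:extenders}. Hence \(\cT_\sigma\) has a unique realizable
cofinal branch \(b_\sigma\). Let
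\[b = \{\alpha<\lh(\cT) : \pi_\sigma^{-1}(\alpha)\in b_\sigma\text{ for almost all }\sigma\}.\]
The function \(\sigma\mapsto b_\sigma\) is \(\OD\), so \(b\in\HOD\). By normality,
\(\pi_\sigma^{-1}(b) = b_\sigma\) for almost all \(\sigma\). A realizable branch
is wellfounded, so \(P_\sigma\) satisfies that \(b_\sigma\) is a cofinal
wellfounded branch of \(\cT_\sigma\). By elementarity, \(b\) is a cofinal
wellfounded branch of \(\cT\).

Suppose \(c\in\HOD\) is also a cofinal wellfounded branch. For almost all
\(\sigma\), the model along \(\pi_\sigma^{-1}(c)\) is the ultrapower of
\(P_\sigma\) by an extender of \(P_\sigma\). By Corollary \ref{cor:extenders}, it
is realizable. So \(\pi_\sigma^{-1}(c) = b_\sigma\), and hence \(c = b\).

Finally, suppose \(V_{\theta_0}^\HOD\) contains a counterexample. Then for some
\(\lambda<\theta_0\) that is inaccessible in \(\HOD\), \(V_\lambda^\HOD\)
satisfies that there is one. Since \(\delta\) is \((\lambda+1)\)-strong in
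\(\HOD\), there is such a \(\lambda\) below \(\delta\). This contradicts what we
have just proved.
\end{proof}

The axiom \(V = \text{Ultimate }L\) \cite{Woodin} asserts that there is a proper
class of Woodin cardinals, and that every true \(\Sigma_2\) sentence holds in
\(\HOD^{L(A,\R)}\) for some universally Baire set \(A\). In this context each
such \(L(A,\R)\) satisfies \(\AD^+\).

\begin{cor}[ZFC]\label{cor:ultimate}
Assume \(V = \textnormal{Ultimate }L\), and let \(\kappa\) be the least Woodin
cardinal. Then every iteration tree on \(V\) of limit length that belongs to
\(V_\kappa\) has exactly one cofinal wellfounded branch.
\end{cor}
\begin{proof}
Otherwise there is an inaccessible \(\lambda\) such that no cardinal less than or
equal to \(\lambda\) is Woodin and \(V_\lambda\) satisfies that there is a
counterexample. This is a \(\Sigma_2\) sentence, so it holds in some
\(\HOD^{L(A,\R)}\). Since \(\theta_0^{L(A,\R)}\) is Woodin in that model, the
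witness \(\lambda\) lies below it. This contradicts Theorem \ref{thm:main} in \(L(A,\R)\).
\end{proof}

\end{document}
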